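\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf The cactus of decomposition of a $k$-connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\def\q#1.{{\bf #1.}}
\newcommand{\ov}{\overline}
\newcommand{\es}{\varnothing}
\renewcommand*{\proofname}{\bf Proof}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\maketitle

\section*{Introduction}

The cutpoints of a connected graph are organized by the tree of blocks, and the $2$-vertex cutsets of a biconnected graph by the tree of Tutte~\cite{T}. Minimum edge cuts are described, for every value of the connectivity, by the cactus of Dinitz, Karzanov and Lomonosov~\cite{DKL}. Vertex cutsets of size $k\ge3$ are harder, because two of them may split each other in a way that is neither tree-like nor cyclic.

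For $k=3$, Karpov and Pastor~\cite{KaP} (see also~\cite{K18}) distributed the cutsets into complexes, built from flowers and vertex-edge cuts, and proved that the complexes form a hypertree. Canonical decompositions of Tutte's type were found by Carmesin and Kurkofka~\cite{CK} for $k=3$ and by Kurkofka and Planken~\cite{KuP} for $k=4$. For arbitrary~$k$, flowers (also called wheels) and pairs of dependent cutsets were studied in~\cite{CDKT,K06,PY}.

A global description for all $k$ was recently obtained by Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP}. They proved that every $k$-connected graph has a cactus-decomposition such that every $k$-separation is within edit distance $d$ of a displayed separation, where $d=2^{k^{O(1)}}$. They observe that $d=k$ suffices for large graphs when $k=3,4$, and they raise the problem of improving the constants.

In this paper we show that $d=k$ suffices for every $k$ and every graph with at least $16k$ vertices, and that this is optimal up to an additive~$1$. The result of~\cite{BCKP} is stated in two forms, and for such graphs we bound the best constant in both (theorems~\ref{tupper} and~\ref{tlower}; the lower bounds are for $k\ge4$ and $k\ge6$ respectively):
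$$
\begin{array}{ll}
k-1\le d\le k, & \mbox{if the displayed separations have order at most $k$;}\\[3pt]
k+\lfloor\frac{k-2}4\rfloor\le d\le\lfloor\frac{3k}2\rfloor, & \mbox{if they must have order exactly $k$.}
\end{array}
$$
For graphs of arbitrary size $d=8k$ suffices in both forms.

The upper bounds come from a structural statement (theorem~\ref{tmain}). Every $k$-separation whose cutset leaves more than $k$ vertices on each side is a {\it shift} of a displayed one; in particular, no vertex passes from one side to the other. Shifts are determined by the edges at the displayed cutset, and they generalize the vertex-edge cuts of~\cite{KaP}. Thus all these cutsets are described exactly (corollary~\ref{cexact}). Unlike the decompositions in~\cite{CK,KuP}, ours is not canonical, and we do not treat the extension to unbreakable graphs proved in~\cite{BCKP}.

The counting in lemma~\ref{lcorner} is classical, see~\cite{M,K06,PY}. Covering spaces were applied to flowers in~\cite{BCKP}, and our recursion on clusters follows the pattern of the algorithm in~\cite{ASSU}. The proofs below use only Menger's theorem.

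\section{Basic notations}

Throughout the paper $G$ is a finite simple $k$-connected graph, $V=V(G)$ and $n=|V|$. The sign $\subset$ allows equality. For $X\subset V$ let $N(X)$ be the set of vertices outside $X$ with a neighbor in~$X$, and put
$$N[X]=X\cup N(X),\qquad \ov X=V\setminus N[X].$$
We say that $X$ {\it dominates} $Y$ if $Y\subset N[X]$, that is, $Y\cap\ov X=\es$. A set is {\it large} if it has more than $k$ vertices.

Given a family of sets, join two members whenever they intersect. The union of the members of a connected component of the resulting graph is a {\it cluster} of the family.

\begin{defin}
1) A {\it separation} is a pair $(A,B)$ such that $A\cup B=V$ and no edge joins $A\setminus B$ to $B\setminus A$. Its {\it order} is $|A\cap B|$, and a {\it $k$-separation} is one of order~$k$. It is {\it proper} if $A\setminus B$ and $B\setminus A$ are nonempty. The {\it edit distance} between $(A,B)$ and $(C,D)$ is $\max(|A\triangle C|,|B\triangle D|)$.

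2) A set $X$ is a {\it fragment} if $X\ne\es$, $\ov X\ne\es$ and $|N(X)|=k$. We call $X$ and $\ov X$ its {\it sides}, and $\ov X$ its {\it complement}.
\end{defin}

Every vertex of a $k$-vertex cutset $S$ has a neighbor in every component of $G-S$. Hence the complement of a fragment $X$ is a fragment, and $N(\ov X)=N(X)$. The proper $k$-separations are exactly the pairs $(N[X],N[\ov X])$, and we identify $X$ with this pair. We shall often use that {\it a large set meets at least one side of every fragment}.

\begin{defin}[cf.~\cite{BCKP}]
A {\it cactus-decomposition} of $G$ is a connected graph with pairwise vertex-disjoint cycles, whose nodes carry subsets of $V$ called {\it bags}. Every vertex and every edge of $G$ lies in a bag, and the nodes whose bags contain a given vertex induce a connected subgraph. Some nodes lying on no cycle are marked as {\it $P$-nodes}.

A {\it cut} is a bridge, a pair of edges of one cycle, or a nonempty set of edges at one $P$-node. A cut divides the nodes into two classes. The unions of the bags of these classes, taken in either order, form a {\it displayed} separation. The pairs $(\es,V)$ and $(V,\es)$ are also displayed; we disregard them when speaking about orders of displayed separations.
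\end{defin}

\subsection{Pairs of fragments}

The sets $X\cap Y$, $X\cap\ov Y$, $\ov X\cap\ov Y$, $\ov X\cap Y$ are the {\it corners} of fragments $X$ and~$Y$. We say that $X$ and $Y$ {\it cross} if all four corners are nonempty.

\begin{lem}\label{lcorner}
Let $X$ and $Y$ be fragments.

$1)$ If $X\cap Y\ne\es$, then $|X\cap N(Y)|\ge|\ov Y\cap N(X)|$.

$2)$ If $X\cap Y$ and $\ov X\cap\ov Y$ are nonempty, then equality holds in item~$1$, and $X\cap Y$, $X\cup Y$ are fragments with complements $\ov X\cup\ov Y$, $\ov X\cap\ov Y$ respectively. In particular, every vertex of $X\cap N(Y)$ has a neighbor in $X\cap Y$.

$3)$ If $X\cap\ov Y\ne\es$ and $Y\cap\ov X=\es$, then $|X|>|Y|$.

\begin{proof}
1) All neighbors of $X\cap Y$ lie in $M=(X\cap N(Y))\cup(N(X)\cap N[Y])$, and none lies in~$\ov X$. So $|M|\ge k=|N(X)|$, which is the required inequality.

2) Item 1 applied to $\ov Y$ and $\ov X$ gives the reverse inequality. Hence $|M|=k$ and $N(X\cap Y)=M$. The vertices outside $M\cup(X\cap Y)$ form $\ov X\cup\ov Y$. The same argument applies to $\ov X\cap\ov Y$.

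3) Item 1 applied to $X$ and $\ov Y$ gives $|X\cap N(Y)|\ge|Y\cap N(X)|$. Thus $|X\setminus Y|>|Y\cap N(X)|=|Y\setminus X|$.
\end{proof}
\end{lem}

In particular, if two intersecting fragments lie in a fragment $L$, then their union and intersection are fragments, since both complements contain~$\ov L$.

\begin{defin}
A fragment $X$ is a {\it shift} of a separation $(A,B)$ if $X\subset A$, $\ov X\subset B$, and the edit distance between them is at most~$k$.
\end{defin}

\begin{lem}\label{lshift}
For a fragment $Y$ and a set $X$ the following are equivalent.

$1^\circ$ $X$ is a fragment, the corners $X\cap Y$ and $\ov X\cap\ov Y$ are nonempty, and the other two corners are empty.

$2^\circ$ $X=(Y\setminus N(Q))\cup P$, where $P,Q\subset N(Y)$ are disjoint and joined by no edge, $|N(P)\cap\ov Y|=|P|<|\ov Y|$ and $|N(Q)\cap Y|=|Q|<|Y|$.

Every such $X$ is a shift of~$Y$.

\begin{proof}
Under $1^\circ$ put $P=X\cap N(Y)$ and $Q=\ov X\cap N(Y)$. Then $N(X)\cap\ov Y=N(P)\cap\ov Y$ and $N(X)\cap Y=N(Q)\cap Y$, so $2^\circ$ follows from lemma~\ref{lcorner}. Under~$2^\circ$ no edge joins the nonempty sets $X$ and $(\ov Y\setminus N(P))\cup Q$, and exactly $k$ vertices lie outside them. This gives~$1^\circ$. Finally, $|X\triangle Y|=|\ov X\triangle\ov Y|=|P|+|Q|\le k$.
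\end{proof}
\end{lem}

\section{Basic structures}

In this section we introduce cores and flowers, and consider disconnected fragments. They will give the bridges, the cycles and the $P$-nodes of the cactus.

\subsection{Cores}

\begin{lem}\label{lcore}
Let $L$ be a large fragment.

$1)$ Among the fragments that lie in $L$ and dominate $L$, there is one contained in all the others. We call it the {\em core} of $L$ and denote it by~$L^\circ$. We have $|L\setminus L^\circ|\le k$.

$2)$ If a fragment $Y$ dominates $L$ and $\ov L\cap\ov Y\ne\es$, then $L^\circ\subset Y$.

$3)$ Let $K$ be a large fragment. If $K\subset L$, then $K^\circ\subset L^\circ$. If $K\cap L=\es$, then $K^\circ\subset\ov L$; in particular, no edge joins $K^\circ$ to~$L^\circ$.

\begin{proof}
1) Let fragments $D,D'\subset L$ dominate~$L$. Lemma~\ref{lcorner} applied to their complements gives $|D\cap N(D')|\le|N(D)\cap\ov{D'}|$. If $D\cap D'=\es$, then
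$$|L|\le|D\cap N(D')|+|N(D)\cap N[D']|\le|N(D)|=k,$$
a contradiction. So $D\cap D'$ is a fragment, and its complement $\ov D\cup\ov{D'}$ misses~$L$. This proves the existence of $L^\circ$, and $L\setminus L^\circ\subset N(L^\circ)$.

2) Since $L$ is large, it meets~$Y$. So $L\cap Y$ is a fragment, and its complement $\ov L\cup\ov Y$ misses~$L$.

3) Apply item 2 to $K$, with $Y=L^\circ$ in the first case and $Y=\ov L$ in the second. In the second case the large set $L$ misses $K$, and so meets~$\ov K$.
\end{proof}
\end{lem}

\subsection{Disconnected fragments}

By the components of a fragment we mean those of the subgraph induced on it.

\begin{lem}\label{ldisc}
Let $Y$ be a disconnected fragment and $F$ a fragment.

$1)$ If $F\subset Y$ meets two components of $Y$, then $F$ is a union of components of~$Y$.

$2)$ If $F\cap Y$, $\ov F\cap Y$ and $\ov F\cap\ov Y$ are nonempty, then $F\cap N(Y)=\es$.

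\begin{proof}
1) Let $F$ meet components $D$ and~$D'$. Each of $F\cap D$ and $F\cap D'$ has at least $k$ neighbors, all of them in $N(F)$. So $N(F)\subset N[D]\cap N[D']=N(Y)$.

2) The set $F\cap Y$ is a fragment different from~$Y$. By item 1 it misses some component~$D$. Then $D\subset\ov{F\cap Y}=\ov F\cup\ov Y$, so $D\subset\ov F$. Every vertex of $N(Y)$ has a neighbor in $D$, and hence is not in~$F$.
\end{proof}
\end{lem}

If $X$ and $Y$ cross and $N(X)=N(Y)$, then $X$, $\ov X$ and $X\cup Y$ are disconnected. We now turn to the other case.

\subsection{Flowers}

Let $X$ and $Y$ cross, and let $N(X)\ne N(Y)$. Put $Z=N(X)\cap N(Y)$ and
$$
\begin{array}{llll}
D_0=X\cap Y, & D_1=X\cap\ov Y, & D_2=\ov X\cap\ov Y, & D_3=\ov X\cap Y,\\[2pt]
C_0=N(X)\cap Y, & C_1=X\cap N(Y), & C_2=N(X)\cap\ov Y, & C_3=\ov X\cap N(Y).
\end{array}
$$
By lemma~\ref{lcorner} all $C_i$ have the same size $q\ge1$, and $k=|Z|+2q$. Every edge of $G-Z$ lies in one of the sets $C_i\cup D_i\cup C_{i+1}$, with indices modulo~4. We call this configuration a {\it flower} with {\it center}~$Z$.

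Unroll the flower into an infinite graph~$\Gamma$. Take disjoint copies $C_i$, $D_i$ for all $i\in\mathbb Z$, and copy the edges inside every $C_i\cup D_i\cup C_{i+1}$. Let $\pi\colon\Gamma\to G-Z$ be the covering map, and let $\sigma$ be the translation that increases indices by~4.

In $G$, fewer than $q$ vertices cannot separate $C_i$ from $C_{i+1}$ inside $C_i\cup D_i\cup C_{i+1}$: together with $Z\cup C_{i-1}$ they would separate $D_{i-1}$ from~$D_{i+1}$. By Menger's theorem, $\Gamma$ therefore contains $q$ disjoint two-way infinite paths, each meeting every $C_i$ once. We fix them and call them {\it rails}.

\begin{defin}
1) A subset of $V(\Gamma)$ is a {\it left set} if it contains all vertices of sufficiently small index and none of sufficiently large index. Every rail leaves such a set, so it has at least $q$ neighbors. If it has exactly $q$, the set $s$ of its neighbors is a {\it petal}. We then denote the left set by $s^-$, and the set of vertices outside $s^-\cup s$ by~$s^+$. A set {\it straddles} $s$ if it meets both $s^-$ and~$s^+$.

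2) For petals $a,b$ put $[a,b]=a^+\cap b^-$. If this set is nonempty, we call it an {\it interval} and write $a\prec b$. We write $a<b$ if $a$ comes strictly before $b$ on every rail.

3) For a finite set $U\subset V(\Gamma)$ put $f(U)=|N_\Gamma(U)|+|Z\cap N(\pi U)|$. The set $U$ is {\it tight} if $f(U)=k$.
\end{defin}

Each $C_i$ is a petal. Every rail runs in $s^-$, passes through exactly one vertex of $s$, and continues in~$s^+$. All statements below have mirror images, with left and right exchanged.

\begin{lem}\label{ltight}
$1)$ We have $f(U)\ge k$ for every finite nonempty~$U$. If tight sets $T$ and $T'$ intersect, then $T\cap T'$ and $T\cup T'$ are tight, and every vertex of $T\cap N_\Gamma(T')$ has a neighbor in $T\cap T'$.

$2)$ If $a\prec b$, then $a<b$, the set $[a,b]$ is tight, $N_\Gamma([a,b])=a\cup b$, and $Z\subset N(\pi[a,b])$. If $a<b$, then $a^-\cup a\subset b^-$.

$3)$ If a tight set $T$ meets $s^-$, then $T\cup s^-=b^-$ for some petal~$b$.

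$4)$ A tight set that straddles a petal or contains an interval is an interval.

$5)$ If $T_1\cup T_2$ is tight and straddles $s$, while $T_1$ does not straddle $s$, then $T_2$ contains an interval.

\begin{proof}
We use submodularity: every vertex is a neighbor of at most as many of the sets $U\cap U'$, $U\cup U'$ as of the sets $U$,~$U'$. This also holds for the vertices of $Z$, so $f$ is submodular. For finite $U$ and a petal $s$ we obtain
\begin{equation}\label{esub}
|N_\Gamma(U\cap s^-)|+|N_\Gamma(U\cup s^-)|\le|N_\Gamma(U)|+q.
\end{equation}

1) Since $U\cup s^-$ is a left set, \eqref{esub} gives $f(U\cap s^-)\le f(U)$. Likewise $f(U\cap s^+)\le f(U)$. So we may assume that $U\subset[C_i,C_{i+2}]$ for some~$i$. Then $f(U)=|N(\pi U)|\ge k$, because $\ov{\pi U}$ contains a corner.

It follows that for intersecting tight sets submodularity holds with equality, and hence with equality at every vertex. A vertex of $T\cap N_\Gamma(T')$ is not a neighbor of $T\cup T'$, so it is a neighbor of $T\cap T'$.

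2) The neighbors of $[a,b]$ lie in $(a\cap b^-)\cup(a\cap b)\cup(b\cap a^+)$. A rail contains two vertices of this set if $a$ comes strictly before $b$ on it, and at most one otherwise. By item 1 there are at least $2q$ neighbors, and the first assertion follows. If $a<b$, then $b\not\prec a$, so $a^-$ misses~$b^+$. Moreover, $b\subset a^+$ and $a\subset b^-$. This gives the second assertion.

3) We have $f(T\cap s^-)\ge k=f(T)$, and $T\cap s^-$ has at most as many neighbors in $Z$ as $T$ has. So $|N_\Gamma(T\cap s^-)|\ge|N_\Gamma(T)|$, and \eqref{esub} gives $|N_\Gamma(T\cup s^-)|\le q$.

4) In both cases there are petals $a,b$, possibly equal, such that $T$ meets $a^+$ and $b^-$ and contains $[a,b]$. Then $T=(T\cup a^+)\cap(T\cup b^-)$, which is an interval by item~3.

5) By item 4, $T_1\cup T_2=[a,b]$, where $a\prec s\prec b$. If $T_1$ misses $s^+$, then $[s,b]\subset T_2$. If it misses $s^-$, then $[a,s]\subset T_2$.
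\end{proof}
\end{lem}

\begin{defin}
If $a\prec b\prec\sigma a$, the set $\pi[a,b]$ is an {\it arc} of the flower.
\end{defin}

In this situation $\pi$ maps $a\cup[a,b]\cup b\cup[b,\sigma a]$ bijectively onto $V\setminus Z$. Hence the arc is a fragment with cutset $Z\cup\pi a\cup\pi b$, and its complement is the arc $\pi[b,\sigma a]$. The map $\pi$ gives a bijection between the tight subsets of $[a,b]$ and the fragments contained in this arc. We call such a tight set, and each of its translates, a {\it lift} of the fragment. An interval contained in $[a,b]$ is again a lift of an arc. Note also that if $\ov F$ contains an arc $U$, then $F$ lies in the arc~$\ov U$.

\section{Further properties of flowers}

\subsection{The cycle of a flower}

\begin{defin}
A {\it chain} is a sequence of petals $(c_i)_{i\in\mathbb Z}$ such that $c_i<c_{i+1}$ and $c_{i+r}=\sigma c_i$ for all $i$ and some $r\ge3$. Its {\it sectors} are the sets $\Sigma_i=c_i\cup[c_i,c_{i+1}]\cup c_{i+1}$. The sector $\Sigma_i$ is {\it saturated} if there is no petal $s$ with $c_i<s<c_{i+1}$.
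\end{defin}

By inserting petals, we can divide any sector into saturated ones. The bags $Z\cup\pi\Sigma_i$, placed on a cycle of length $r$, form a cactus-decomposition, the {\it cycle of the chain}. For $i<j<i+r$ it displays a $k$-separation $(A,B)$ with
$$A\cap B=Z\cup\pi c_i\cup\pi c_j,\quad A\setminus B=\pi[c_i,c_j],\quad B\setminus A=\pi[c_j,c_{i+r}].$$
The last two sets may be empty.

A finite nonempty set that straddles no petal lies in a sector of every chain: take the largest $i$ such that it meets~$c_i^+$. For the chain $(C_i)$ this shows that it lies in some $[C_{i-1},C_{i+2}]$, which is a lift of an arc.

\begin{lem}\label{lcycle}
Let $(c_i)$ be a chain and $\mathcal G$ a family of fragments, each contained in an arc. Suppose that for every $F\in\mathcal G$ there are a lift $T$ and indices $g<h$ such that $T$ meets $[c_g,c_h]$, $T\subset c_g\cup[c_g,c_h]\cup c_h$, and $\Sigma_g,\dots,\Sigma_{h-1}$ are saturated.

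Then there are disjoint large fragments $K_1,\dots,K_p$, each a union of members of $\mathcal G$ and with its core inside one set $\pi[c_i,c_{i+1}]$, such that every $F\in\mathcal G$ satisfies one of the following.

$1^\circ$ $F$ is a shift of a separation displayed by the cycle of the chain.

$2^\circ$ $F$ has at most $k$ vertices, lies in a bag and misses all these cores; or $\ov F$ lies in some $\pi c_i$.

$3^\circ$ $F$ lies in one of $K_1,\dots,K_p$.

\begin{proof}
\q1. {\it Consider the lifts $T$ that are not intervals}, together with their translates. By lemma~\ref{ltight}, they contain no intervals and straddle no petals. Adding one set at a time and using items 1 and 5 of that lemma, we see that the union of any finite connected subfamily is tight and straddles no petal. Hence every cluster is a finite tight set that straddles no petal. The clusters project onto pairwise disjoint fragments, and each of these lies in a bag. Let $K_1,\dots,K_p$ be the large ones.

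Let $T'\subset\Sigma_i$ be a cluster with more than $k$ vertices. Since $|c_i\cup c_{i+1}|\le k$, it meets $[c_i,c_{i+1}]$. By item 1 of lemma~\ref{ltight}, the set $T'\cap[c_i,c_{i+1}]$ is tight and its projection dominates $\pi T'$. So the core of $\pi T'$ lies in $\pi[c_i,c_{i+1}]$. Thus all the fragments considered so far satisfy $2^\circ$ or~$3^\circ$.

\q2. {\it Let $T=[a,b]$ be an interval.} As $T$ meets $[c_g,c_h]$, we have $a\prec c_h$ and $c_g\prec b$. If $a\prec c_g$, then $[a,c_g]\subset T$, contrary to the hypothesis. Similarly $c_h\not\prec b$. So each $s\in\{a,b\}$ satisfies $s\not\prec c_g$ and $c_h\not\prec s$.

Take the least $i\ge g$ with $c_i\not\prec s$. If $s\prec c_i$, then $i>g$ and $c_{i-1}<s<c_i$, which is impossible in a saturated sector. So $[s,c_i]=[c_i,s]=\es$. Let $c_i$ and $c_j$ be the petals obtained in this way for $a$ and $b$ respectively. Then $[a,b]$ misses $c_i^-\cup c_j^+$, and $[b,\sigma a]$ misses $c_j^-\cup c_{i+r}^+$. These intervals project onto $F$ and~$\ov F$, so $i\le j\le i+r$.

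If $j=i$ or $j=i+r$, then $F$ or $\ov F$ lies in $\pi c_i$, and $2^\circ$ holds. Otherwise $F\subset A$ and $\ov F\subset B$ for the separation $(A,B)$ given by $c_i$ and~$c_j$. The set $a^+\triangle c_i^+$ lies in $a\cup c_i$ and has at most one vertex on each rail, so it has at most $q$ vertices. The same holds for $a^-\triangle c_i^-$, $b^+\triangle c_j^+$ and $b^-\triangle c_j^-$. Hence the edit distance is at most $2q\le k$, and $1^\circ$ holds.
\end{proof}
\end{lem}

\subsection{Flowers inside a fragment}

For a large fragment $L$, let $\mathcal F(L)$ be the family of fragments $F\subset L$ such that both $F$ and $\ov F$ meet~$L^\circ$.

\begin{lem}\label{lspan}
Let $L$ be a large connected fragment which is itself a cluster of~$\mathcal F(L)$. Then $L$ is an arc of a flower, and the lift of $L^\circ$ straddles a petal.

\begin{proof}
Call a fragment contained in $L$ {\it short} if it does not dominate $L$, or equivalently does not contain~$L^\circ$. All members of $\mathcal F(L)$ are short. So the maximal short fragments cover $L$ and form one cluster. If two of them are distinct and intersect, their union dominates~$L$.

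\q1. {\it Any two maximal short fragments intersect.} Otherwise, by connectivity, one of them, $E$, meets two disjoint ones $E_1$ and~$E_2$. The complements of $E\cup E_1$ and $E\cup E_2$ miss~$L$. By lemma~\ref{lcorner}, so does the complement of their intersection~$E$. This is a contradiction.

\q2. {\it The flower.} Let $X$ be a short fragment of maximum size, and $Y$ a maximal short fragment that meets $\ov X\cap L$. Item 3 of lemma~\ref{lcorner} gives $X\cap\ov Y\ne\es$. Also $X\cap Y\ne\es$ and $\ov X\cap\ov Y\supset\ov L$. So $X$ and $Y$ cross. The fragment $W=X\cup Y$ dominates $L$ and contains~$L^\circ$.

If $N(X)=N(Y)$, then $W$ is disconnected. By item 2 of lemma~\ref{ldisc} every member of $\mathcal F(L)$ then misses $N(W)$. So $L=W$, although $L$ is connected. Hence $X$ and $Y$ define a flower. In it $W=\pi[w,w']$, where $w=C_{-1}$ and $w'=C_2$. In steps 3 and 4 all lifts are taken inside $[w,w']$. If a fragment $F\subset L$ meets $W$, then $F\cap W$ is a fragment and has such a lift.

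\q3. {\it The lift of $L^\circ$ straddles a petal.} Suppose not, and let $F\in\mathcal F(L)$. If the lift of $F\cap W$ is an interval $[a,b]$, then the lift of $L^\circ$ meets this interval and so lies in $a\cup[a,b]\cup b$. But $F$ does not dominate~$L^\circ$. Hence the lift of $F\cap W$ contains no interval.

Order the members of $\mathcal F(L)$ so that each one after the first meets the union $U$ of the preceding ones. By induction and lemma~\ref{ltight}, the lift of $U\cap W$ never straddles a petal. However, the final union is $L$, and the lift of $W$ straddles~$C_0$. This is a contradiction. Fix a petal $s$ straddled by the lift of~$L^\circ$.

\q4. {\it Every maximal short fragment $E$ lies in an arc.} We may assume $E\ne X,Y$. Let $T$ be the lift of $E\cap W$. We first show that $T$ is an interval. This is clear if $T$ straddles~$s$.

Suppose $T$ meets $s^-$ but not~$s^+$. The fragment $E\cup\pi[w,s]$ does not contain $L^\circ$, so it equals $E$ by maximality. Then $T$ contains an interval, and hence is one. The mirror case is the same.

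Suppose $T\subset s$. Since $L^\circ\subset E\cup X$, the lift of $X$ straddles~$s$. This lift is an interval, so it contains~$s$. Thus $L^\circ\subset(E\cup X)\cap W=X$, which is impossible.

So $T=[a,b]$. Take $u\in\ov E\cap L$. As $E\cup X$ and $E\cup Y$ dominate $L$, we have $u\notin\ov X\cup\ov Y$. Also $u\notin Z$, because $Z\subset N(\pi T)$. Hence $u\in W$, and its lift lies in $[w,a]$ or in $[b,w']$. This interval projects onto an arc inside $W\cap\ov{E\cap W}\subset\ov E$. So $E$ lies in an arc.

\q5. {\it $L$ is an arc.} Every maximal short fragment has a lift that meets $[w,w']$. The union of these lifts with $[w,w']$ is tight, so it is an interval $[a,b]$, and $\pi[a,b]=L$. Take a vertex of $\ov L$. It is not in $Z$, so it has a preimage in $(\sigma a)^-\setminus a^-$. This preimage is not in $a\cup[a,b]\cup b$, and hence it is in~$b^+$. Thus $b\prec\sigma a$.
\end{proof}
\end{lem}

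\subsection{Long flowers}

\begin{defin}
A flower is {\it long} if among the petals $C_i$ there are $w<s<w'<\sigma w$ such that, for $W=\pi[w,w']$, the sets $W\setminus\pi s$ and $\ov W$ are large and the lift of $W^\circ$ in $[w,w']$ straddles~$s$.
\end{defin}

\begin{lem}\label{llong}
Consider a long flower and a chain containing all~$C_i$. Every fragment has a side which lies in an arc, or in a set $Z\cup\pi c_i\cup\pi c_{i+1}$.

\begin{proof}
\q1. {\it Suppose that, for a suitable naming of the sides, $F$ meets $W\setminus\pi s$ and $\ov F$ meets~$\ov W$.} Let $T\subset[w,w']$ be the lift of the fragment $F\cap W$. If $T$ straddles $s$, then $F$ contains an arc, and so $\ov F$ lies in an arc.

Otherwise we may assume that $T$ meets $s^-$ and misses~$s^+$. By lemma~\ref{ltight}, $T\cup s^-=b^-$ for a petal $b$, and $T\cup[w,s]=[w,b]$. The projection of this set does not contain $W^\circ$, so it does not dominate~$W$. Hence $[b,w']\ne\es$. The arc $\pi[b,w']$ lies in $W\cap\ov{F\cap W}\subset\ov F$, and so $F$ lies in an arc.

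\q2. {\it Suppose there is no such naming.} Each of the large sets $W\setminus\pi s$ and $\ov W$ meets a side. So one side $F$ misses both of them, and $\ov F$ meets both. Then $F\subset Z\cup\pi(w\cup s\cup w')$.

The three petals bound three arcs $\pi[w,s]$, $\pi[s,w']$ and $\ov W$, at least two of which meet~$\ov F$. Let $U$ be such an arc. Then $F\cap\ov U$ is the part of $F$ in the third petal. If it is nonempty, lemma~\ref{lcorner} shows that every vertex of $F\cap N(U)$ has a neighbor in it. As this applies to two of the three petals, any two of them that meet $F$ are joined by an edge of~$G$.

Two of the three petals are opposite sets $C_i$, $C_{i+2}$, and no edge joins these. So $F$ meets at most two of the petals. If it meets two, they are joined by an edge and hence are consecutive in the chain.
\end{proof}
\end{lem}

\begin{lem}\label{lroot}
Let $n\ge16k$, and let some fragment have two large sides. Then one of the following statements holds.

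$1^\circ$ Some fragment has both sides large and disconnected.

$2^\circ$ There is a long flower.

$3^\circ$ Some fragment with two large sides is crossed by no fragment.

\begin{proof}
Assume that $1^\circ$ and $2^\circ$ fail. Let a fragment $Y$ with two large sides cross a fragment~$H$. Then they define a flower, and we make two observations.

(a) {\it No two consecutive corners are large.} Suppose $D_0$ and $D_1$ are large. Take $W=\ov{D_1}=\pi[C_2,C_5]$ and $s=C_4$. The core $W^\circ$ meets the large set~$D_0$. It dominates $D_2$, so it meets $D_2\cup C_3$. Thus its lift straddles $s$, and the flower is long.

(b) {\it If $|Y|>3k/2$, then $H$ and $\ov H$ do not both meet~$Y^\circ$.} Otherwise the flower is long, with $W=Y$ and $\pi s=Y\cap N(H)$.

Choose a fragment $X$ with $k<|X|\le|\ov X|$ such that $m=|X|$ is maximum.

\q1. {\it Let $m\le5k$.} Suppose $H$ crosses $X$, where $|H|\le|\ov H|$. Then $|H|\le m$. The fragment $X\cup H$ has more than $m$ and fewer than $10k$ vertices. Its complement has more than $n-11k\ge m$ vertices. This contradicts the choice of $X$, so $3^\circ$ holds.

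\q2. {\it Let $m>5k$.} Let $\mathcal K$ be the family of fragments $F$ with $|F|\le m$ and $|X\setminus F|\le5k/2$. It contains~$X$. For $F\in\mathcal K$ we have $|F|>5k/2$, $|\ov F|\ge m$ and $|F\setminus X|\le5k/2$. Moreover, $F^\circ$ meets $X^\circ$, since $|X\setminus F^\circ|+|X\setminus X^\circ|\le9k/2$.

Let $O$ be the core of $\ov X$; then $|O|>4k$. At most $7k/2$ vertices of $O$ lie in $N[F]$, so $\ov F$ meets~$O$. If $F$ also meets $O$, then $X\cap\ov F\ne\es$ by item~3 of lemma~\ref{lcorner}. Then $F$ crosses $\ov X$, contrary to~(b). Hence $F\cap O=\es$, and $F^\circ\subset\ov O$ by lemma~\ref{lcore}. It follows that
$$R=\bigcup_{F\in\mathcal K}F^\circ$$
is a fragment with $R\supset X^\circ$ and $\ov R\supset O$. Both its sides have more than $4k$ vertices.

Suppose $H$ crosses~$R$. Each side of $R$ contains a large corner. By (a) we may assume that $R\cap H$ and $\ov R\cap\ov H$ are large and the other two corners are not. Then $|R\setminus H|\le3k/2$, and so $|X\setminus H|\le5k/2$. If $|H|\le m$, then $H\in\mathcal K$ and $R$ dominates $H$, which is impossible. So $|H|>m$.

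Take $F\in\mathcal K$ such that $F^\circ$ meets~$\ov H$. Since $|F^\circ|\ge m-7k/2>|R\setminus H|$, the core $F^\circ$ also meets~$H$. The large set $\ov R\cap\ov H$ misses $F$, and so meets~$\ov F$. Finally, $H\cap\ov F\ne\es$ by item 3 of lemma~\ref{lcorner}, because $|F|<|H|$. Thus $F$ crosses $H$, contrary to~(b). So $R$ satisfies~$3^\circ$.
\end{proof}
\end{lem}

\section{Decomposition of a fragment}

\begin{defin}
1) A cactus-decomposition {\it serves} a fragment if the fragment is a shift of a displayed separation, or one of its sides has at most $k$ vertices and lies in a bag.

2) Let $L$ be a large fragment. An {\it $L$-decomposition} is a cactus-decomposition of $G$ displaying only $k$-separations, with the following properties. It has an {\it outer leaf} with bag $V\setminus L^\circ$, and the bridge at this leaf displays~$L^\circ$. It serves every fragment contained in $L$ without using the bag of the outer leaf.
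\end{defin}

Suppose that in some cactus-decomposition the bag of a node $x$, not a $P$-node, contains $N[K^\circ]$, and no other bag meets~$K^\circ$. To {\it insert} $K$ at $x$, delete $K^\circ$ from this bag and identify $x$ with the outer leaf of a $K$-decomposition, keeping the bag of~$x$. The result is a cactus-decomposition. It displays exactly the separations displayed by the two given ones, and it serves all fragments contained in~$K$. Several fragments can be inserted one after another if their cores are pairwise disjoint and joined by no edges. By lemma~\ref{lcore}, this is so for disjoint large fragments.

\begin{lem}\label{lrec}
Every large fragment $L$ has an $L$-decomposition.

\begin{proof}
We use induction on~$|L|$.

\q1. {\it Let $L$ be disconnected.} The core meets every component of $L$, so $L^\circ=L$ by lemma~\ref{ldisc}. Take a star whose center is a $P$-node with bag $N(L)$. Its leaves are the outer leaf and, for every component $D$ of $L$, a node with bag $N[D]$. Insert each large component at its leaf. By lemma~\ref{ldisc}, a fragment $F\subset L$ is a union of components, and then it is displayed, or it lies in one component. In both cases it is served.

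\smallskip
Now let $L$ be connected. Consider a fragment $F\subset L$ outside $\mathcal F(L)$. If $F\cap L^\circ=\es$, then $F\subset N(L^\circ)$, and this set will lie in the bag next to the outer leaf. Otherwise $\ov F\cap L^\circ=\es$, and $F$ is a shift of $L^\circ$ by lemma~\ref{lshift}. So it remains to serve $\mathcal F(L)$.

\q2. {\it Let $L$ not be a cluster of $\mathcal F(L)$.} The clusters are disjoint fragments smaller than~$L$. Take the outer leaf and one more node, with bag $N[L^\circ]$. Insert all large clusters at this node; this is possible since their cores lie in~$L^\circ$. The other clusters have at most $k$ vertices and remain in its bag.

\q3. {\it Let $L$ be a cluster of $\mathcal F(L)$.} By lemma~\ref{lspan}, $L$ is an arc, and the lift of $L^\circ$ is an interval $[a,b]$ with $a\prec s\prec b\prec\sigma a$. Take the chain formed by the translates of $a,s,b$, and refine it so that all sectors between $a$ and $b$ are saturated. The lifts of the members of $\mathcal F(L)$ meet $[a,b]$ and lie in $a\cup[a,b]\cup b$. So lemma~\ref{lcycle} applies to $\mathcal G=\mathcal F(L)$.

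In the cycle of the chain, the sector between $b$ and $\sigma a$ gives the bag $V\setminus L^\circ$. Replace this bag by $N(L^\circ)$ and attach the outer leaf to its node. The fragments $K_j$ lie in $L$, so their cores lie in~$L^\circ$. They differ from $L$, because their cores miss $\pi s$, whereas $\pi s\subset L^\circ$. Insert them at the nodes containing their cores. By lemma~\ref{lcycle}, all members of $\mathcal F(L)$ are served. The outer bag is not needed for this, since its vertices in $L$ or in a petal of the chain belong to $N(L^\circ)$.
\end{proof}
\end{lem}

\section{Decomposition of the graph}

\begin{thm}\label{tmain}
Let $G$ be a $k$-connected graph with at least $16k$ vertices. Then $G$ has a cactus-decomposition, displaying only $k$-separations, such that every fragment satisfies one of the following statements.

$1^\circ$ It is a shift of a displayed separation.

$2^\circ$ One of its sides has at most $k$ vertices and lies in a bag.

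\begin{proof}
If no fragment has two large sides, take a single bag~$V$. Otherwise consider the three cases of lemma~\ref{lroot}.

\q1. {\it Let $Y$ and $\ov Y$ be large and disconnected.} Put $S=N(Y)$. Take a $P$-node with bag $S$, join it to a leaf with bag $N[D]$ for every component $D$ of $G-S$, and insert the large components. This serves all fragments with cutset $S$ and, by lemma~\ref{ldisc}, all fragments contained in $S$, in $Y$ or in~$\ov Y$.

Let neither side of a fragment lie in~$S$. As $Y$ and $\ov Y$ are large, we can name the sides so that $F\cap Y$ and $\ov F\cap\ov Y$ are nonempty. If both other corners are empty, then $F$ is a shift of~$Y$. By lemma~\ref{ldisc}, $\ov F\cap Y\ne\es$ implies $F\cap S=\es$, and $F\cap\ov Y\ne\es$ implies $\ov F\cap S=\es$. So if both these corners are nonempty, then $N(F)=S$. If exactly one is nonempty, then $F\subset Y$ or $\ov F\subset\ov Y$.

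\q2. {\it Let there be a long flower.} Refine the chain $(C_i)$ so that all its sectors are saturated. Apply lemma~\ref{lcycle} to the family of all fragments contained in arcs, and insert $K_1,\dots,K_p$ into the cycle of the chain. This serves the whole family. By lemma~\ref{llong}, every remaining fragment has a side in this family or in a set $Z\cup\pi c_i\cup\pi c_{i+1}$. Such a set has $k$ vertices and remains in a bag.

\q3. {\it Let $Y$ have two large sides and be crossed by no fragment.} Let $L_1$ be the complement of the core of $\ov Y$, and $L_2$ the complement of the core of~$Y$. Then $Y\subset L_1\subset N[Y]$, so $L_1^\circ\subset Y$. Similarly $L_2^\circ\subset\ov Y$. Hence we can insert $L_1$ and $L_2$ at a single node with bag~$V$.

Every fragment has a side $F$ that misses $Y$ or~$\ov Y$; say $F\cap\ov Y=\es$. If also $F\cap Y=\es$, then $F\subset N(Y)$, and $F$ remains in the bag of this node. Otherwise item 2 of lemma~\ref{lcore} shows that $\ov F$ contains the core of~$\ov Y$. So $F\subset L_1$, and $F$ is served.
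\end{proof}
\end{thm}

\begin{cor}\label{cexact}
Take the decomposition of theorem~\ref{tmain}, and let the sets $X$ and $\ov X$ be large. Then $X$ is a fragment if and only if $X=(Y\setminus N(Q))\cup P$ for a displayed fragment $Y$ and sets $P,Q\subset N(Y)$ as in lemma~\ref{lshift}. In this case
$$N(X)=\bigl(N(Y)\setminus(P\cup Q)\bigr)\cup\bigl(N(P)\cap\ov Y\bigr)\cup\bigl(N(Q)\cap Y\bigr).$$

\begin{proof}
A fragment with two large sides is a shift of a displayed $k$-separation $(A,B)$. Neither side fits into $A\cap B$, so $X$ meets $A\setminus B$ and $\ov X$ meets $B\setminus A$. Apply lemma~\ref{lshift} to $Y=A\setminus B$.
\end{proof}
\end{cor}

\begin{thm}\label{tupper}
A $k$-connected graph with $n$ vertices has a cactus-decomposition such that every separation of order at most $k$ is within edit distance $d$ of a displayed one, in each of the following cases.

$1)$ $n\ge16k$, $d=k$, and all displayed separations have order at most~$k$.

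$2)$ $n\ge16k$, $d=\lfloor3k/2\rfloor$, and all displayed separations have order~$k$.

$3)$ $n$ is arbitrary, $d=8k$, and all displayed separations have order~$k$.

\begin{proof}
An improper separation of order at most $k$ is within distance $k$ of $(\es,V)$ or $(V,\es)$. So it suffices to consider fragments. If $S$ is a subset of a bag, we can attach to its node a new leaf with bag~$S$. This displays $(S,V)$ and preserves all separations displayed before.

1) Start with the decomposition of theorem~\ref{tmain}. For every fragment $F$ with $t\le k$ vertices that lies in a bag, attach a leaf with bag~$F$. The distance between $(N[F],V\setminus F)$ and $(F,V)$ is $\max(k,t)=k$.

2) All bags in our construction have at least $k$ vertices, so we can attach instead a leaf with a $k$-vertex bag $S\supset F$. The fragment $F$ is at distance at most $2k-t$ from $(S,V)$, and at distance $k+t$ from $(\es,V)$. One of these numbers is at most $\lfloor3k/2\rfloor$.

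3) By item 2 we may assume $n<16k$. Take a single bag $V$, and attach a leaf with bag $N(F)$ for every fragment~$F$. The smaller side $F$ of a fragment is at distance $|F|<8k$ from $(N(F),V)$.
\end{proof}
\end{thm}

\section{Lower bounds}

The following examples generalize the singular flowers of~\cite{KaP}.

\begin{thm}\label{tlower}
$1)$ For $k\ge4$ there are arbitrarily large $k$-connected graphs with the following property. For every cactus-decomposition displaying only separations of order at most $k$, some $k$-separation is at distance at least $k-1$, and some proper $k$-separation is at distance at least $k-2$, from all displayed ones.

$2)$ For $k\ge6$ there are arbitrarily large $k$-connected graphs such that, for every cactus-decomposition displaying only $k$-separations, some proper $k$-separation is at distance at least $k+\lfloor(k-2)/4\rfloor$ from all displayed ones.

\begin{proof}
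Fix $t$ with $1\le t\le(k-2)/2$. Take cliques $B_1,\dots,B_k$ with at least $10k$ vertices each. Let $T_i=B_i\cap B_{i+1}$ have $k-t$ vertices, and let nonconsecutive cliques be disjoint. Call a vertex {\it private} if it lies in only one of these cliques. Choose a set $U$ of $k$ private vertices: $t+1$ in $B_1$, $t+1$ in $B_k$, and at most one in each other clique. Add a clique $X$ of $t$ new vertices, all adjacent to all of~$U$.

A set of at most $k$ vertices contains at most one~$T_i$. If it contains none, it is a cutset only when it equals~$U$. If it contains $T_i$, it misses a vertex of $U$ in each of $B_1$ and $B_k$, so it is a cutset only when it equals $T_i\cup X$. Thus the graph is $k$-connected, and its $k$-vertex cutsets are $U$ and the sets $T_i\cup X$. Each of them leaves exactly two components.

The separation with cutset $T_i\cup X$ is at distance more than $2k$ from every other separation of order at most~$k$. So we may assume that all these separations are displayed.

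{\it We claim that if $(A,B)$ is displayed and $|A|<4k$, then the private vertices in $A$ belong to one clique.} Suppose $u\in B_i$ and $u'\in B_j$ are private vertices in $A$, where $i<j$. Let $(C,D)$ be the separation with cutset $T_i\cup X$ and $u\in C\setminus D$. Choose private vertices $y\in B_i$ and $y'\in B_j$ outside~$A$.

The cuts displaying $(A,B)$ and $(C,D)$ divide the nodes of the cactus into four classes. All four are nonempty, as is shown by $u,u',y,y'$. Hence the two cuts lie on one cycle or at one $P$-node, and each of the four classes is separated from the other nodes by a cut. The class on the sides of $B$ and $C$ gives a displayed separation $(E,A\cup D)$ with $E\subset C$. Its cutset separates $y$ from $u'$, and it contains $u$, since $u\in A$ is adjacent to~$y$. But the only cutset of size at most $k$ containing a private vertex is $U$, and it cuts off only~$X$. This proves the claim.

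A separation $(A,B)$ within distance $2k$ of $(N[X],V\setminus X)$, or of $(S,V)$ with $|S|=k$, has $|A|<4k$. If it is displayed, the claim gives $|A\cap N[X]|\le2t+1$.

1) Take $t=1$. Then $|N[X]\setminus A|\ge k-2$. If $S$ consists of one private vertex from each clique, then $|S\setminus A|\ge k-1$.

2) Take $t=\lfloor(k-2)/4\rfloor$. By the claim, $X$ itself is not displayed, so $A=\es$ or $|A|=k$. Hence $|A\triangle N[X]|\ge\min(k+t,\,2k-3t-2)=k+t$.
\end{proof}
\end{thm}

\begin{rem}
Thus the bound $d=k$, known for $k=3,4$, extends to all $k$ if improper separations of smaller order may be displayed, and fails for all $k\ge6$ if they may not. We have not decided whether the best constant is $k-1$ or $k$ in the first form, nor found it in the second. We also do not know whether $d=k$ suffices for graphs with fewer than $16k$ vertices.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ASSU} A.\,V.\,Aho, Y.\,Sagiv, T.\,G.\,Szymanski, J.\,D.\,Ullman. {\it Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions.} SIAM J. Comput. {\bf 10} (1981), 405--421.

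\bibitem{BCKP} R.\,Bourneuf, J.\,Carmesin, J.\,Kurkofka, T.\,Planken. {\it An approximate cactus-decomposition for vertex-connectivity.} arXiv:2611.01772 (2026).

\bibitem{CK} J.\,Carmesin, J.\,Kurkofka. {\it Canonical decompositions of $3$-connected graphs.} arXiv:2304.00945 (2023).

\bibitem{CDKT} R.\,F.\,Cohen, G.\,Di Battista, A.\,Kanevsky, R.\,Tamassia. {\it Reinventing the wheel: an optimal data structure for connectivity queries.} Proc. STOC 1993, 194--200.

\bibitem{DKL} E.\,A.\,Dinitz, A.\,V.\,Karzanov, M.\,V.\,Lomonosov. {\it On the structure of the system of minimum edge cuts in a graph.} In: Studies in Discrete Optimization, Nauka, Moscow, 1976, 290--306.

\bibitem{K06} D.\,V.\,Karpov. {\it Vertex cuts in a $k$-connected graph.} Zap. Nauchn. Sem. POMI {\bf 340} (2006), 33--60.

\bibitem{K18} D.\,V.\,Karpov. {\it On the structure of a $3$-connected graph. $2$.} Zap. Nauchn. Sem. POMI {\bf 475} (2018), 41--92.

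\bibitem{KaP} D.\,V.\,Karpov, A.\,V.\,Pastor. {\it The structure of decomposition of a triconnected graph.} arXiv:1203.0662 (2012).

\bibitem{KuP} J.\,Kurkofka, T.\,Planken. {\it A Tutte-type canonical decomposition of $3$- and $4$-connected graphs.} arXiv:2504.00760 (2025).

\bibitem{M} W.\,Mader. {\it Eine Eigenschaft der Atome endlicher Graphen.} Arch. Math. {\bf 22} (1971), 333--336.

\bibitem{PY} S.\,Pettie, L.\,Yin. {\it The structure of minimum vertex cuts.} arXiv:2102.06805 (2021).

\bibitem{T} W.\,T.\,Tutte. {\it Connectivity in graphs.} University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
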